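\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PNP}{\mathsf{P}^{\NP}}
\newcommand{\PNPcc}{\mathsf{P}^{\NP cc}}
\newcommand{\Qcc}{\mathsf{Q}}
\newcommand{\Dcc}{\mathsf{D}}
\newcommand{\UD}{\mathsf{UDisj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
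\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}

\title{Exponential Quantum Advantage on Independent Inputs\\ Requires Ramsey Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for every total Boolean function with a $q$-qubit quantum protocol. For each $k$, either $O(kq^3)$ classical bits suffice under every product distribution, or the function contains a $2^k\times2^k$ submatrix in which all submatrices of side $2^{O(q)}$ have nearly the same nontrivial density. The quantum protocol may use any number of rounds and any amount of entanglement. Large monochromatic rectangles therefore rule out an exponential quantum advantage on independent inputs; this covers all of $\PNP$. We also show that quantum communication gives at most a quadratic advantage for inferring a short hidden parameter from inputs that are independent given that parameter.
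\end{abstract}

\section{Introduction}
\label{sec:intro}

In Yao's quantum communication model~\cite{yao}, Alice holds $x$, Bob holds $y$, and they exchange qubits to evaluate a Boolean function $F(x,y)$. Let $\Qcc(F)$ be the number of qubits needed for error at most $1/3$ on every input, when prior entanglement is free. A basic problem is to determine which functions admit quantum protocols that are exponentially shorter than classical ones.

Until recently, all such functions had a promise. Gavinsky~\cite{gavinsky} gave a total example by combining cheat sheets with fully linear PCPs, and Le Gall~\cite{legall} strengthened it. The hard distributions for these functions are highly correlated, because the players hold two shares of one long certificate. What happens when their inputs are \emph{independent}?

In query complexity, the corresponding question is answered by the recent proof of the Aaronson--Ambainis conjecture~\cite{turturean,hmp}: on uniformly random inputs, quantum speedups for decision problems are only polynomial. In communication, quantum one-way protocols have efficient classical simulations under product distributions; see Jain and Zhang~\cite{jz} and Boddu, Jain, and Lin~\cite{bjl}. Much less is known for two-way protocols. Jain and Zhang asked how their cost under product distributions relates to the rectangle bound. Bottesch, Gavinsky, and Klauck~\cite{bgk} studied the effect of correlation for disjointness. Quantum and classical costs are also known to be polynomially related for certain composed functions~\cite{sherstov,andfunctions}.

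The question is tied to the role of monochromatic rectangles. Wang and Wu~\cite{ww} used Gavinsky's method to construct a total function with an efficient randomized protocol and only exponentially small monochromatic rectangles, which proves $\BPP\not\subseteq\PNP$. So protocols need not produce monochromatic rectangles. In the other direction, Nisan and Wigderson~\cite{nw} showed that rectangles do produce protocols when the matrix has low rank, and Gavinsky and Lovett~\cite{gl} extended this to rectangles with error inversely proportional to the rank. Both arguments make progress by reducing the exact rank. They do not apply to bounded-error quantum protocols, which can compute functions of full rank.

We prove a quantum counterpart of the Nisan--Wigderson theorem. It identifies the only structure that can support an exponential advantage on independent inputs.

\subsection{Our results}

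Let $\Dcc^\mu_\eps(F)$ be the least cost of a deterministic protocol with error at most $\eps$ under $\mu$. Let $\Dcc^\times_\eps(F)$ be its maximum over product distributions $\mu$. A Boolean matrix is \emph{$(L,\delta)$-balanced around $\rho$} if, in every submatrix with at least $L$ rows and at least $L$ columns, the fraction of ones is within $\delta$ of $\rho$.

\begin{theorem}\label{thm:main}
For every $0<\eps<1/2$ and $0<\delta\le\eps/4$ there is a constant $C$ with the following property. Let $F$ be a total Boolean function, let $q=\Qcc(F)$, and let $k\ge1$ be an integer. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Dcc^\times_\eps(F)\le Ckq^3$.
\item $F$ has a $2^k\times2^k$ submatrix that is $(2^{Cq},\delta)$-balanced around some $\rho\in[\eps/2,1-\eps/2]$.
\end{enumerate}
\end{theorem}

The submatrix in (ii) is a bipartite Ramsey graph, since it has no monochromatic submatrix of side $2^{Cq}$. It is also a two-source extractor with a biased output bit, for input length $k$ and min-entropy $Cq$.

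The theorem has a converse. Take the uniform distribution on a submatrix as in (ii), and a protocol of cost at most $k-Cq-1$. Its leaves with a side shorter than $2^{Cq}$ have total mass less than $1/2$, and every other leaf has conditional error at least $\eps/4$. Hence (ii) implies $\Dcc^\times_{\eps/8}(F)>k-Cq-1$. Up to a polynomial in $\Qcc(F)$ and a constant factor in the error, the classical cost on independent inputs is thus the input length of the largest balanced submatrix.

\medskip
To state the consequence for rectangles, call a rectangle \emph{$\delta$-monochromatic} under $\mu$ if $F$ takes a single value on all but a $\delta$ fraction of its mass. Let $\kappa_\delta(F)$ be the infimum of all $\kappa\ge0$ such that every product distribution has a $\delta$-monochromatic rectangle of mass at least $2^{-\kappa}$. From now on, hidden constants may depend on $\eps$ unless the dependence is displayed.

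\begin{theorem}\label{thm:rect}
For every total Boolean function $F$ and every $0<\eps<1/2$,
\[
 \kappa_{2\eps}(F)-1\;\le\;\Dcc^\times_\eps(F)\;\le\;O\big((\kappa_{\eps/4}(F)+1)\cdot\Qcc(F)^3\big).
\]
\end{theorem}

The left inequality is the usual rectangle bound. The right inequality says that this bound is nearly tight whenever $F$ has an efficient quantum protocol. Some such hypothesis is needed: disjointness on $n$ bits has $\kappa_0=O(\log n)$, yet requires $\Omega(\sqrt n)$ bits under a product distribution~\cite{bfs}.

Write $\PNPcc(F)$ for the cost of computing $F$ with adaptive $\NP$ queries, as in~\cite{ww}. The product method of Impagliazzo and Williams~\cite{iw} gives $\kappa_0(F)=O(\PNPcc(F)+1)$.

\begin{corollary}\label{cor:pnp}
Every total Boolean function satisfies $\Dcc^\times_\eps(F)=O\big((\PNPcc(F)+1)\,\Qcc(F)^3\big)$. In particular, a function in $\PNP$ with a polylogarithmic quantum protocol has polylogarithmic classical protocols under all product distributions.
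\end{corollary}

Our next theorem allows correlation through a short hidden variable. It makes no assumption about rectangles.

\begin{theorem}\label{thm:hidden}
Let $(X,Y)\sim\mu$ be independent given a random variable $\Theta$ that takes at most $2^c$ values, where $c\ge1$ is an integer. Neither player is given $\Theta$. Let $0<\eps<1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $g$ be Boolean. If a quantum protocol with $q\ge1$ qubits outputs $g(\Theta)$ with average error $\eta$, then a deterministic protocol with $O(c^2q^2/\eps^7)$ bits does so with average error at most $\eta+\eps$.
\item Every total Boolean function satisfies $\Dcc^\mu_\eps(F)=O\big(c^2(\Dcc^\times_{\eps/2}(F)+\Qcc(F))^2\big)$.
\end{enumerate}
\end{theorem}

The exponent of $q$ in (a) is optimal; see Section~\ref{sec:hidden-proofs}. Part (b) extends the preceding upper bounds to these distributions with a polynomial loss.

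The same proof shows that, within $\NP$, hardness on independent inputs always comes from disjointness. In $\UD_n$, the players hold subsets of $[n]$ that share at most one element, and must decide whether they intersect. A \emph{local reduction} maps each player's input to a new input, using public randomness and no communication.

\begin{theorem}\label{thm:np}
Suppose the $1$-inputs of a total function $F$ are a union of at most $2^c$ rectangles, where $c\ge1$ is an integer. For every $n\ge1$ and $0<\eps<1/2$, either $\Dcc^\times_\eps(F)=O(c^2n)$, or there is a local reduction from $\UD_n$ to $F$ such that
\[
 \Pr[F=1]\ge1-\eps/8\ \text{ on intersecting sets},\qquad
 \Pr[F=1]\le1-\eps/2\ \text{ on disjoint sets}.
\]
In particular, $\Dcc^\times_\eps(F)=O(c^2\,\Qcc(F)^2)$.
\end{theorem}

We do not prove that $\Dcc^\times_\eps(F)$ is always polynomial in $\Qcc(F)$. Theorem~\ref{thm:main} and its converse show that this holds for all fixed $\eps$ exactly when alternative (ii) cannot occur with $k$ superpolynomial in $q$. That question remains open.

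\subsection{Proof overview}

Let $p(x,y)$ be the acceptance probability of a quantum protocol. Our classical protocol never simulates the quantum messages. It only tracks how much information they contain.

\paragraph{Quantum information replaces rank.}
Run the protocol with one player's input in superposition, and consider how much that player's registers reveal about the other input. Summing over the rounds gives a potential of size $O(q^2)$. When the inputs are independent, a classical message from either player cannot increase this potential on average.

\paragraph{Biased rectangles supply progress.}
Suppose that rectangles on which $p$ differs from its mean can be packed so as to reproduce a constant fraction of both marginals. Either player can then name a random rectangle of the packing that is consistent with their input. If neither message lowered the potential noticeably, the quantum cut-and-paste argument of Jain, Radhakrishnan, and Sen~\cite{jrs} would show that these rectangles are unbiased. So one of the two messages makes progress, and after $O(q^3)$ messages no such packing remains.

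\paragraph{Finding the Ramsey submatrix.}
At that point a greedy packing must get stuck. The product distribution at which it stops has no large biased rectangle. We sample $2^k$ rows and columns from it. The factorization of $p$ through short vectors transfers the absence of bias to submatrices of side $2^{O(q)}$, however large $k$ is.

\paragraph{Hidden parameters supply disjointness.}
For Theorems~\ref{thm:hidden} and~\ref{thm:np}, the players exchange samples from their posteriors on $\Theta$ until further samples say little. Each player can then generate an input that is consistent with almost all of a long random list of candidate values. Independent lists give independent inputs, while one shared candidate recreates the correlation. Detecting that correlation is therefore as hard as $\UD$.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
The input sets $\cX,\cY$ are finite, logarithms are binary, and $\TV$ is total variation distance. For a real matrix $p$ and a distribution $\mu$ on $\cX\times\cY$, write $p(\mu)=\E_\mu p(x,y)$ and $p(\alpha,\beta)=p(\alpha\times\beta)$. We use the same notation for Boolean $F$. We identify an input with the point mass on it. The distribution $\alpha|_A$ is $\alpha$ conditioned on $A$, and inequalities such as $\alpha'\le2^k\alpha$ are pointwise. A randomized protocol can be made deterministic without increasing its average error, by fixing its coins.

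\paragraph{Communication models.}
In a quantum protocol, the players start with a finite-dimensional pure state that does not depend on their inputs. Alice speaks in odd rounds and Bob in even rounds. The speaker applies a unitary that depends on their input and hands over some qubits. If $q$ qubits are sent in $T$ rounds, we may assume $T\le q+1$.

After the last message, each player holds an output qubit, and the two outputs agree with certainty when measured in the standard basis. This convention costs at most one extra qubit. We take $\Qcc(F)\ge1$. Repetition reduces the error to $\eta$ with $O(\Qcc(F)\log(1/\eta))$ qubits.

\paragraph{Quantum information.}
Let $S$ be von Neumann entropy and $D(\cdot\|\cdot)$ relative entropy. If a classical label $\theta\sim w$ is encoded by the state $\sigma_\theta$, and $\sigma=\sum_\theta w_\theta\sigma_\theta$, then the mutual information between the label and the state is
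\begin{equation}\label{eq:holevo}
 S(\sigma)-\sum_\theta w_\theta S(\sigma_\theta)=\sum_\theta w_\theta D(\sigma_\theta\|\sigma).
\end{equation}
Processing the state cannot increase this information, and adjoining $m$ qubits increases it by at most $2m$. See~\cite{watrous} for these facts and for the ingredients of the next one.

\begin{fact}[Uhlmann]\label{fact:uhlmann}
Let $\phi,\phi'$ be pure states of registers $AB$, with reduced states $\sigma,\sigma'$ on $B$. Some unitary $U$ on $A$ satisfies $\|\phi'-U\phi\|^2\le D(\sigma'\|\sigma)$.
\end{fact}

Indeed, the minimum of the left side is $2(1-f)$, where $f=\|\sqrt\sigma\sqrt{\sigma'}\|_1$, and $2(1-f)\le-2\log f\le D(\sigma'\|\sigma)$.

\paragraph{Two facts about quantum protocols.}
The first is the standard factorization of acceptance probabilities~\cite{yao,ls}. We recall its proof in Appendix~\ref{app:aux}.

\begin{fact}\label{fact:factor}
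The acceptance probabilities of a $q$-qubit protocol can be written as $p(x,y)=\langle u_x,v_y\rangle$, where $u_x,v_y$ are real vectors of norm at most $2^q$.
\end{fact}

\begin{fact}[Razborov~\cite{razborov}]\label{fact:razborov}
Every bounded-error quantum protocol for $\UD_n$, even with prior entanglement, sends $\Omega(\sqrt n)$ qubits.
\end{fact}

\section{A Regularity Lemma for Quantum Protocols}
\label{sec:regularity}

Throughout this section, fix a protocol with $q\ge1$ qubits, $T$ rounds, and acceptance probabilities $p(x,y)$. It need not compute any function.

\begin{definition}
A \emph{split} of a pair of distributions $(\alpha,\beta)$ is a finite family $(w_\theta,\alpha_\theta,\beta_\theta)$, where the $w_\theta>0$ sum to one and the $\alpha_\theta,\beta_\theta$ are distributions with
\[
 \sum_\theta w_\theta\alpha_\theta=\alpha,\qquad \sum_\theta w_\theta\beta_\theta=\beta.
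\]
The pair $(\alpha,\beta)$ is \emph{$(k,\gamma)$-regular} if every split with at most $2^k$ parts satisfies
\[
 \sum_\theta w_\theta\big(p(\alpha_\theta,\beta_\theta)-p(\alpha,\beta)\big)^2\le\gamma^2.
\]
\end{definition}

Only the marginals are constrained. The mixture $\sum_\theta w_\theta\,\alpha_\theta\times\beta_\theta$ may be far from $\alpha\times\beta$.

\begin{theorem}\label{thm:regularity}
For every product distribution, every integer $k\ge1$, and every $0<\gamma<1$, there is a private-coin classical protocol of cost $k\lceil36qT^2/\gamma^3\rceil$ with the following property. With probability at least $1-\gamma$, the input distribution $\alpha\times\beta$ conditioned on the transcript has $(\alpha,\beta)$ $(k,\gamma)$-regular.
\end{theorem}

\subsection{The potential}

Let $\psi_r^{x,y}$ be the state on input $(x,y)$ just after message $r$. Give each player an additional input register, and put
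\[
 \psi_r(\alpha,\beta)=\sum_{x,y}\sqrt{\alpha(x)\beta(y)}\,\ket x\ket y\,\psi_r^{x,y}.
\]
Let $\sigma_r(\alpha,\beta)$ be its reduced state on all registers of the \emph{receiver} of message $r$, including that player's input register. For odd $r$ this state is affine in $\alpha$, because $\ket x$ is traced out. For even $r$ it is affine in $\beta$. Define
\[
 \chi_r(\alpha,\beta)=S(\sigma_r(\alpha,\beta))-
 \begin{cases}
 \E_{x\sim\alpha}\,S(\sigma_r(x,\beta)),& r\text{ odd},\\
 \E_{y\sim\beta}\,S(\sigma_r(\alpha,y)),& r\text{ even},
 \end{cases}
 \qquad
 \Phi(\alpha,\beta)=\sum_{r=1}^T\chi_r(\alpha,\beta).
\]
For odd $r$, $\chi_r$ is the mutual information between a classical input $x\sim\alpha$ and Bob's registers. This information starts at zero. It can grow only when Bob receives qubits, and then by at most two per qubit. The even rounds are symmetric, so
\begin{equation}\label{eq:range}
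 0\le\Phi(\alpha,\beta)\le2qT.
\end{equation}
For a split of $(\alpha,\beta)$, define
\[
 \Delta_A=\Phi(\alpha,\beta)-\sum_\theta w_\theta\Phi(\alpha_\theta,\beta),\qquad
 \Delta_B=\Phi(\alpha,\beta)-\sum_\theta w_\theta\Phi(\alpha,\beta_\theta).
\]

\begin{lemma}\label{lem:drop}
Every split satisfies
\begin{align*}
 \Delta_A&\ge\sum_\theta w_\theta\sum_{r\text{ odd}}D\big(\sigma_r(\alpha_\theta,\beta)\,\|\,\sigma_r(\alpha,\beta)\big),\\
 \Delta_B&\ge\sum_\theta w_\theta\sum_{r\text{ even}}D\big(\sigma_r(\alpha,\beta_\theta)\,\|\,\sigma_r(\alpha,\beta)\big).
\end{align*}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Delta_A$. For odd $r$, the subtracted term in $\chi_r$ is linear in $\alpha$. Hence \eqref{eq:holevo} gives
\[
 \chi_r(\alpha,\beta)-\sum_\theta w_\theta\chi_r(\alpha_\theta,\beta)
 =\sum_\theta w_\theta D\big(\sigma_r(\alpha_\theta,\beta)\,\|\,\sigma_r(\alpha,\beta)\big).
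\]
It remains to show that the left side is nonnegative for even $r$. Restrict Alice's input register to the support of $\alpha$, and let $M_\theta$ be the diagonal operator on it with entries $\sqrt{w_\theta\alpha_\theta(x)/\alpha(x)}$. Since $\sum_\theta M_\theta^2=I$, these operators form a measurement. For every $y$,
\[
 M_\theta\,\psi_r(\alpha,y)=\sqrt{w_\theta}\,\psi_r(\alpha_\theta,y).
\]
So the outcome $\theta$ is independent of $y$, and it leaves Alice with the state $\sigma_r(\alpha_\theta,y)$. The outcome and this state together have mutual information $\sum_\theta w_\theta\chi_r(\alpha_\theta,\beta)$ with $y\sim\beta$. By data processing, this is at most $\chi_r(\alpha,\beta)$.
\end{proof}

\subsection{The classical protocol}

The next lemma is a form of the cut-and-paste argument of~\cite{jrs}. It bounds the effect of changing both distributions by the effects of changing one at a time. A full proof is in Appendix~\ref{app:aux}.

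\begin{lemma}\label{lem:cutpaste}
For all distributions $\alpha,\alpha'$ on $\cX$ and $\beta,\beta'$ on $\cY$,
\begin{multline*}
 \big(p(\alpha',\beta')-p(\alpha,\beta)\big)^2\\
 \le9T\Big(\sum_{r\text{ odd}}D\big(\sigma_r(\alpha',\beta)\,\|\,\sigma_r(\alpha,\beta)\big)
 +\sum_{r\text{ even}}D\big(\sigma_r(\alpha,\beta')\,\|\,\sigma_r(\alpha,\beta)\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
\textbf{Protocol.} Both players keep track of the input distribution $\alpha\times\beta$ conditioned on the transcript. They repeat the following at most $N=\lceil36qT^2/\gamma^3\rceil$ times.
\begin{enumerate}[label=\Roman*.]
\item If $(\alpha,\beta)$ is $(k,\gamma)$-regular, they stop. Otherwise they choose, by a fixed rule, a split with at most $2^k$ parts that violates regularity.
\item If $\Delta_A\ge\Delta_B$, Alice sends $\theta$ with probability $w_\theta\alpha_\theta(x)/\alpha(x)$. Otherwise Bob sends $\theta$ with probability $w_\theta\beta_\theta(y)/\beta(y)$.
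\end{enumerate}

\textbf{Correctness.} The message $\theta$ has probability $w_\theta$. The new conditional distribution is $\alpha_\theta\times\beta$ if Alice speaks and $\alpha\times\beta_\theta$ if Bob speaks. Apply Lemma~\ref{lem:cutpaste} to each $(\alpha_\theta,\beta_\theta)$, average over $\theta$, and use Lemma~\ref{lem:drop}. This gives
\[
 \gamma^2<9T(\Delta_A+\Delta_B).
\]
Each message therefore lowers $\Phi$ by at least $\gamma^2/(18T)$ in expectation. Let $u$ be the probability that the final pair is not regular. Each of the $N$ messages is sent with probability at least $u$, so \eqref{eq:range} gives $Nu\gamma^2/(18T)\le2qT$. Thus $u\le\gamma$.

\textbf{Cost.} There are at most $N$ messages of $k$ bits each.
\end{proof}

\section{Rectangles and Ramsey Submatrices}
\label{sec:ramsey}

A regular pair may still have a few biased rectangles. We first remove them.

\begin{lemma}\label{lem:greedy}
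Let $k\ge1$ be an integer, and let $(\alpha,\beta)$ be $(k+1,\gamma)$-regular. There are distributions $\alpha^*,\beta^*$ such that
$|p(\alpha',\beta')-p(\alpha,\beta)|\le2\gamma$
for all distributions $\alpha'\le2^k\alpha^*$ and $\beta'\le2^k\beta^*$.
\end{lemma}

\begin{proof}
Suppose that no pair has this property. Start with $(\alpha^{(0)},\beta^{(0)})=(\alpha,\beta)$. For $j=1,\ldots,2^k$, choose distributions $\alpha_j\le2^k\alpha^{(j-1)}$ and $\beta_j\le2^k\beta^{(j-1)}$ with $|p(\alpha_j,\beta_j)-p(\alpha,\beta)|>2\gamma$. Then
\[
 \alpha^{(j)}=\frac{\alpha^{(j-1)}-2^{-k}\alpha_j}{1-2^{-k}},\qquad
 \beta^{(j)}=\frac{\beta^{(j-1)}-2^{-k}\beta_j}{1-2^{-k}}
\]
are again distributions. Give $(\alpha_j,\beta_j)$ the weight $2^{-k}(1-2^{-k})^{j-1}$, and give the final remainder the weight $(1-2^{-k})^{2^k}\le1/2$. This is a split with $2^k+1\le2^{k+1}$ parts. Its mean squared deviation is at least $\frac12(2\gamma)^2>\gamma^2$, which contradicts regularity.
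\end{proof}

\begin{lemma}\label{lem:dichotomy}
Fix $0<\eps,\delta<1/2$. For every total $F$ and every integer $k\ge1$, either $\Dcc^\times_\eps(F)=O_{\eps,\delta}(k\,\Qcc(F)^3)$, or there are distributions $\alpha^*,\beta^*$ and a number $\rho\in[\eps/2,1-\eps/2]$ such that
\begin{equation}\label{eq:flat}
 |F(\alpha',\beta')-\rho|\le\delta
 \quad\text{for all distributions }\alpha'\le2^k\alpha^*,\ \beta'\le2^k\beta^*.
\end{equation}
\end{lemma}

\begin{proof}
Take a protocol with $O_\delta(\Qcc(F))$ qubits and $|p-F|\le\delta/4$ everywhere. Put $\gamma=\min\{\delta/4,\eps/2\}$. Apply Theorem~\ref{thm:regularity} with parameters $(k+1,\gamma)$ to each product distribution.

Suppose some transcript gives a regular pair with $\rho=F(\alpha,\beta)\in[\eps/2,1-\eps/2]$. Then Lemma~\ref{lem:greedy} yields \eqref{eq:flat}, since $2\gamma+2\cdot\delta/4\le\delta$.

Otherwise, let the players output the more likely value of $F$ given the transcript. Their error is at most $\gamma+\eps/2\le\eps$, and their cost is $O_{\eps,\delta}(k\,\Qcc(F)^3)$.
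\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
For the lower bound, consider a $d$-bit protocol with error at most $\eps$. Its $2\eps$-monochromatic leaves have total mass at least $1/2$, so one of them has mass at least $2^{-d-1}$.

For the upper bound, apply Lemma~\ref{lem:dichotomy} with $\delta=\eps/8$ and $k=\lceil\kappa_{\eps/4}(F)\rceil+1$. Suppose its second alternative holds. The distribution $\alpha^*\times\beta^*$ has an $(\eps/4)$-monochromatic rectangle $A\times B$ of mass at least $2^{-k}$. Then $\alpha^*|_A\le2^k\alpha^*$ and $\beta^*|_B\le2^k\beta^*$. But $F(\alpha^*|_A,\beta^*|_B)$ is at distance at least $\eps/4$ from $\rho$, contradicting \eqref{eq:flat}.
\end{proof}

To reach small submatrices, we need a sampling lemma whose size threshold does not depend on the number of samples. The proof uses Maurey's approximation of an average by a short average.

\begin{lemma}\label{lem:sampling}
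Let $(u_x)_{x\in\cX}$ be real vectors of norm at most $R$, and let $\alpha$ be a distribution on $\cX$. Put $N=2^k$, $k'=2k+4$, and
\[
 \cK=\{\E_{x\sim\alpha'}u_x:\alpha'\text{ is a distribution with }\alpha'\le2^{k'}\alpha\}.
\]
Let $\tau>0$ and $t=\lceil16R^2/\tau^2\rceil$. Draw $x_1,\ldots,x_N$ independently from $\alpha$. With probability at least $15/16$, for every $A\subseteq[N]$ with $|A|\ge8Rt/\tau$, the average $m_A=\E_{i\in A}u_{x_i}$ satisfies $\dist(m_A,\cK)\le\tau$.
\end{lemma}

\begin{proof}
The set $\cK$ is compact and convex. For a sequence $I\in[N]^t$, let $m_I$ be the average of the corresponding $t$ vectors. If $\dist(m_I,\cK)>3\tau/4$, choose a unit vector $e_I$, as a function of $m_I$, with
\[
 \langle e_I,m_I\rangle>h_I+3\tau/4,\qquad h_I=\max_{z\in\cK}\langle e_I,z\rangle,
\]
and put $H_I=\{x:\langle e_I,u_x\rangle>h_I\}$. For all other $I$, put $H_I=\emptyset$. We have $\alpha(H_I)<2^{-k'}$. Otherwise the mean of $u_x$ under $\alpha|_{H_I}$ would lie in $\cK$, contradicting the definition of $h_I$.

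The set $H_I$ depends only on the samples indexed by $I$. So the probability that at least $t$ of the other samples fall in $H_I$ is at most $(N2^{-k'})^t$. The sum over all $I$ is at most $(N^22^{-k'})^t\le1/16$. Assume that none of these events occurs. Then each $H_I$ contains at most $2t$ samples.

Suppose $|A|\ge8Rt/\tau$ and $\dist(m_A,\cK)>\tau$. A uniformly random $I\in A^t$ has $\E\|m_I-m_A\|^2\le R^2/t$, so some $I$ has $\|m_I-m_A\|\le\tau/4$. For this $I$ the vector $e_I$ is defined, and $\langle e_I,m_A\rangle>h_I+\tau/2$. On the other hand, at most $2t$ samples have $\langle e_I,u_{x_i}\rangle>h_I$, and the excess is at most $2R$ for each. Hence
\[
 \langle e_I,m_A\rangle\le h_I+\frac{4Rt}{|A|}\le h_I+\frac\tau2,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:dichotomy} with $\delta/4$ in place of $\delta$ and $k'=2k+4$ in place of $k$. Its first alternative gives (i). Otherwise we obtain $\alpha^*,\beta^*$, and $\rho$. Draw $N=2^k$ rows from $\alpha^*$ and $N$ columns from $\beta^*$, all independently.

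\medskip\noindent
\textbf{Step 1.} The samples are likely to be distinct. Suppose $\alpha^*(x)\ge2^{-k'}$ for some $x$. Let $\beta'\le2\beta^*$ be $\beta^*$ conditioned on the more likely value in row $x$. Then $F(x,\beta')\in\bits$, which contradicts \eqref{eq:flat}. So every atom of $\alpha^*$ is smaller than $2^{-k'}$, and likewise for $\beta^*$. The probability of a repeated row or column is at most $N^22^{-k'}=1/16$.

\medskip\noindent
\textbf{Step 2.} Averages of samples are close to averages covered by \eqref{eq:flat}. Take a protocol with $|p-F|\le\delta/8$. By Fact~\ref{fact:factor}, $p(x,y)=\langle u_x,v_y\rangle$ with all norms at most $R=2^{O_\delta(q)}$. Put $\tau=\delta/(4R)$, and apply Lemma~\ref{lem:sampling} to $(u_x)$ with $\alpha^*$ and to $(v_y)$ with $\beta^*$. Call the two convex sets $\cK_A$ and $\cK_B$. The size threshold is $O(R^6/\delta^3)$, which is at most $2^{Cq}$ for large enough $C$. With probability at least $13/16$, both conclusions hold and the samples are distinct. Fix such samples.

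\medskip\noindent
\textbf{Step 3.} The sampled matrix is balanced. Take at least $2^{Cq}$ of its rows and at least $2^{Cq}$ of its columns, with average vectors $\bar u$ and $\bar v$. Choose $u\in\cK_A$ and $v\in\cK_B$ within distance $\tau$ of them. Then
\[
 |\langle\bar u,\bar v\rangle-\langle u,v\rangle|\le2R\tau=\frac\delta2,
 \qquad
 |\langle u,v\rangle-\rho|\le\frac\delta8+\frac\delta4,
\]
where the second bound uses $|p-F|\le\delta/8$ and \eqref{eq:flat}. The fraction of ones in the chosen submatrix is within $\delta/8$ of $\langle\bar u,\bar v\rangle$. It is therefore within $\delta$ of $\rho$, which proves (ii).\qed

\section{Hidden Parameters}
\label{sec:hidden}

Let $(\Theta,X,Y)$ have any joint distribution in which $\Theta$ takes at most $2^c$ values. Write $w,\alpha,\beta$ for the three marginals, and $\alpha_\theta,\beta_\theta$ for the laws of $X,Y$ given $\Theta=\theta$. For a set $G$ of values with $w(G)>0$, put
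\[
 \nu_G=\sum_{\theta\in G}\frac{w_\theta}{w(G)}\,\alpha_\theta\times\beta_\theta .
\]
If $X$ and $Y$ are independent given $\Theta$, this is the law of the input given $\Theta\in G$.

\subsection{Exchanging posterior samples}

\begin{definition}
Let $\Theta_1,\ldots,\Theta_m$ be fresh independent samples from the law of $\Theta$ given $X$. The joint distribution is \emph{$(m,\delta)$-settled} if $I(\Theta;\Theta_1,\ldots,\Theta_m)\le\delta^2$, and the same holds with $Y$ in place of $X$.
\end{definition}

The next lemma is an entropy argument of the kind used in correlation rounding~\cite{rt}. The protocol also resembles Aaronson's agreement protocols~\cite{aaronson}.

\begin{lemma}\label{lem:settle}
There is a private-coin protocol of cost $mc\lceil c/\delta^3\rceil$ such that, with probability at least $1-\delta$, the distribution conditioned on the transcript is $(m,\delta)$-settled.
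\end{lemma}

\begin{proof}
While the current conditional distribution is not settled, a player who violates the condition sends $m$ samples from their current posterior. This costs $mc$ bits. It lowers the conditional entropy of $\Theta$ by more than $\delta^2$ in expectation. Stop after $N=\lceil c/\delta^3\rceil$ messages. If the final distribution is unsettled with probability $u$, then $Nu\delta^2\le c$, so $u\le\delta$.
\end{proof}

Conditioning on a transcript multiplies the joint law by a function of the form $a(x)b(y)$. It therefore preserves independence of $X$ and $Y$, and it also preserves their independence given $\Theta$.

\subsection{Embedding disjointness}

We first turn a random list of parameters into an input, using Marton's sequential coupling~\cite{marton}.

\begin{lemma}\label{lem:coupling}
Suppose the distribution is $(m,\delta)$-settled, and let $K\sim w^{\otimes m}$. There is a randomized map $\Gamma_A$ such that $\Gamma_A(K)\sim\alpha$, and the law $\alpha_{j,\theta}$ of $\Gamma_A(K)$ given $K_j=\theta$ satisfies
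\[
 \sum_\theta w_\theta\TV(\alpha_{j,\theta},\alpha_\theta)\le\delta\qquad\text{for every }j\in[m].
\]
There is a corresponding map $\Gamma_B$ for Bob, with conditional laws $\beta_{j,\theta}$.
\end{lemma}

\begin{proof}
The sequence $\Theta,\Theta_1,\ldots,\Theta_m$ is exchangeable, so $I(\Theta_j;\Theta_{<j})\le\delta^2$ for every $j$. Generate the pairs $(\Theta_j,K_j)$ in order. Given the earlier pairs, use a maximal coupling of the law of $\Theta_j$ given $\Theta_{<j}$ with $w$. Then $(\Theta_1,\ldots,\Theta_m)$ has its original law and $K\sim w^{\otimes m}$. Pinsker's and Jensen's inequalities give $\Pr[\Theta_j\ne K_j]\le\delta$.

Now draw $X'$ from the law of $X$ given $\Theta_1,\ldots,\Theta_m$. Each pair $(\Theta_j,X')$ is distributed as $(\Theta,X)$. So $(K_j,X')$ is within $\delta$ of $(\Theta,X)$ in total variation, and both pairs have first marginal $w$. Let $\Gamma_A(K)$ be a sample from the law of $X'$ given $K$.
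\end{proof}

The list positions will play the role that disjoint sensitive blocks play in query complexity~\cite{nisan,beals}.

\begin{lemma}\label{lem:embed}
Suppose the distribution is $(m,\delta)$-settled. Let $u=w(G)>0$ and $n=\lceil mu^2/2\rceil$. There is a local reduction from $\UD_n$ whose output has law $\alpha\times\beta$ on every disjoint pair. On every intersecting pair its output has the same law $\nu$, and
\[
 \TV(\nu,\nu_G)\le\frac{2\delta+m^{-1/2}}{u}.
\]
\end{lemma}

\begin{proof}
\textbf{Reduction.} The players publicly sample independent lists $K,L\sim w^{\otimes m}$ and put $J=\{j:K_j,L_j\in G\}$. If $|J|\ge n$, they also sample a uniform injection $\iota:[n]\to J$ and independent values $M_1,\ldots,M_n\sim w|_G$. Alice replaces $K_{\iota(i)}$ by $M_i$ for each $i$ in her set, and Bob replaces $L_{\iota(i)}$ by $M_i$ for each $i$ in his. If $|J|<n$, nothing is replaced. They then apply $\Gamma_A$ and $\Gamma_B$ to their lists, with independent randomness.

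\textbf{Disjoint sets.} Given $J$, the entries at positions in $J$ are independent samples from $w|_G$, independent of all other entries. No $M_i$ is used twice, so the replacements preserve the joint law of the lists. The output has law $\alpha\times\beta$.

\textbf{Intersecting sets.} Let $i$ be the common element. When $|J|\ge n$, the position $j=\iota(i)$ is uniform in $J$, and the lists share a sample from $w|_G$ there. The other replacements do not affect the law. In particular, the output law $\nu$ does not depend on the two sets.

Compare this with an ideal experiment: $j$ is uniform in $[m]$, the lists share a sample from $w|_G$ at $j$, and all other entries are independent samples from $w$. Define $J$ from these lists as before. Given $(J,j)$, the lists have the same law in both experiments.

Let $P$ be the law of $J$ in the reduction, and put $Z=|J|/(mu^2)$. For $|J|\ge n$ and $j\in J$, the pair $(J,j)$ has probability $P(J)/|J|$ in the reduction and $P(J)/(mu^2)$ in the ideal experiment. Also $|J|\ge n$ exactly when $Z\ge1/2$. Under $P$ we have $\E Z=1$ and $\operatorname{Var}Z\le1/(mu^2)$. So the distance between the two experiments is at most
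\[
 \Pr[Z<\tfrac12]+\E\big[(1-Z)_+\mathbf 1\{Z\ge\tfrac12\}\big]
 \le2\,\E(1-Z)_+=\E|Z-1|\le\frac1{u\sqrt m}.
\]
The ideal output law is $\E_j\sum_{\theta\in G}(w_\theta/u)\,\alpha_{j,\theta}\times\beta_{j,\theta}$. By Lemma~\ref{lem:coupling}, it is within $2\delta/u$ of $\nu_G$.
\end{proof}

\begin{corollary}\label{cor:fool}
For $q\ge1$ and $0<\gamma<1$ there is an $m=O(q^2/\gamma^4)$ with the following property. If the distribution is $(m,\gamma/8)$-settled, then every $q$-qubit protocol and every $G$ with $w(G)>0$ satisfy
\[
 w(G)\,\big|p(\nu_G)-p(\alpha,\beta)\big|\le\gamma.
\]
\end{corollary}

\begin{proof}
Take $m\ge16/\gamma^2$, and suppose the inequality fails. Then $u=w(G)>\gamma$, and Lemma~\ref{lem:embed} gives $|p(\nu)-p(\alpha,\beta)|\ge\gamma/(2u)$. Repeating the reduction and the protocol $O(u^2/\gamma^2)$ times solves $\UD_n$ with bounded error; entanglement supplies the public coins. Fact~\ref{fact:razborov} gives $u\sqrt m=O(qu^2/\gamma^2)$. This is impossible when $m$ is a large enough constant multiple of $q^2/\gamma^4$.
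\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hidden} and~\ref{thm:np}}
\label{sec:hidden-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
\textbf{Part (a).} Put $\gamma=\eps/3$, take $m$ from Corollary~\ref{cor:fool}, and run the protocol of Lemma~\ref{lem:settle} with $\delta=\gamma/8$. Its cost is $O(c^2q^2/\eps^7)$. The players then output $1$ with probability $p(\alpha,\beta)$, where $\alpha,\beta$ are the conditional marginals.

At a settled transcript, apply Corollary~\ref{cor:fool} to $G=g^{-1}(0)$ and to $G=g^{-1}(1)$, omitting a set of weight zero. The conditional error of the classical output exceeds that of the quantum protocol by at most $2\gamma$. Averaging over transcripts gives error at most $\eta+2\gamma+\gamma/8\le\eta+\eps$.

\textbf{Part (b).} Let $d=\Dcc^\times_{\eps/2}(F)$, and fix a quantum protocol for $F$ with error $\eps/16$. For a $d$-bit protocol $\Pi$, consider the test that runs both protocols and accepts if they disagree. It uses $q=d+O(\Qcc(F))$ qubits. Take $m$ from Corollary~\ref{cor:fool} for this $q$ and $\gamma=\eps/4$, and run the protocol of Lemma~\ref{lem:settle} with $\delta=\gamma/8$.

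The players finish with a $d$-bit protocol $\Pi$ whose error under $\alpha\times\beta$ is at most $\eps/2$. Under $\alpha\times\beta$, the test for $\Pi$ accepts with probability at most $\eps/2+\eps/16$. At a settled transcript, apply the corollary with $G$ the set of all values. It shows that $\Pi$ has error at most $\eps/2+\eps/8+\gamma$ under the true conditional distribution. Unsettled transcripts add at most $\gamma/8$, so the total error is below $\eps$. The cost is $O(c^2q^2)$.
\end{proof}

To see that $q^2$ is needed in (a), let $X,Y$ each be uniform on $[n^3]^n$. With probability $1/2$ they are independent and $\Theta=\bot$. Otherwise they share one random coordinate, and $\Theta$ records its position and value. Here $c=O(\log n)$. Distributed Grover search~\cite{bcw} decides whether $\Theta=\bot$ with $O(\sqrt n\log n)$ qubits.

Classically, $\UD_n$ reduces to this problem. The players permute the coordinates randomly, use a common random value at each element of their sets, and use independent values elsewhere. So $\Omega(n)$ bits are required~\cite{razborov92}.

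\begin{proof}[Proof of Theorem~\ref{thm:np}]
Fix a product distribution. Let $\Theta$ be the first rectangle of the cover that contains the input, or $\bot$ if there is none. Let $G$ consist of all values other than $\bot$. Run the protocol of Lemma~\ref{lem:settle}, with $c+1$ in place of $c$, for
\[
 \delta=\eps^2/64,\qquad m=\big\lceil\max\{8n/\eps^2,\ \delta^{-2}\}\big\rceil.
\]
Its cost is $O(c^2n)$. Given any transcript, the input has law $\alpha\times\beta$, and $u=w(G)$ equals $F(\alpha,\beta)$.

If no settled transcript has $u\in[\eps/2,1-\eps/2]$, the players output the more likely value of $F$. Their error is at most $\eps/2+\delta\le\eps$. If this happens for every product distribution, the first alternative holds.

Otherwise apply Lemma~\ref{lem:embed} at such a transcript. Since $mu^2/2\ge n$, it gives a local reduction from $\UD_n$. On disjoint sets, $F=1$ with probability $u\le1-\eps/2$. For $\theta\in G$, the distribution $\alpha_\theta\times\beta_\theta$ is supported on the rectangle $\theta$, so $F(\nu_G)=1$. On intersecting sets, $F=1$ therefore holds with probability at least $1-3\delta/u\ge1-\eps/8$.

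By repetition and Fact~\ref{fact:razborov}, such a reduction cannot exist when $n$ is a large enough multiple of $\Qcc(F)^2$. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{aaronson} S.~Aaronson. The complexity of agreement. \emph{STOC}, 2005.

\bibitem{bfs} L.~Babai, P.~Frankl, and J.~Simon. Complexity classes in communication complexity theory. \emph{FOCS}, 1986.

\bibitem{beals} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48(4), 2001.

\bibitem{andfunctions} S.~K. Bhattacharya, F.~Byramji, A.~Chattopadhyay, Y.~Dahiya, and S.~Lovett. Quantum-classical equivalence for AND-functions. arXiv:2606.03249, 2026.

\bibitem{bjl} N.~G. Boddu, R.~Jain, and H.-H. Lin. On relating one-way classical and quantum communication complexities. arXiv:2107.11623, 2021.

\bibitem{bgk} R.~C. Bottesch, D.~Gavinsky, and H.~Klauck. Correlation in hard distributions in communication complexity. arXiv:1508.05189, 2015.

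\bibitem{bcw} H.~Buhrman, R.~Cleve, and A.~Wigderson. Quantum vs.\ classical communication and computation. \emph{STOC}, 1998.

\bibitem{gavinsky} D.~Gavinsky. On the quantum communication complexity of total functions. arXiv:2608.18784, 2026.

\bibitem{gl} D.~Gavinsky and S.~Lovett. En route to the log-rank conjecture: new reductions and equivalent formulations. \emph{ICALP}, 2014.

\bibitem{hmp} T.~Huffstutler, D.~Miloschewsky, and S.~Podder. A short proof of the Aaronson--Ambainis conjecture. arXiv:2611.12795, 2026.

\bibitem{iw} R.~Impagliazzo and R.~Williams. Communication complexity with synchronized clocks. \emph{CCC}, 2010.

\bibitem{jrs} R.~Jain, J.~Radhakrishnan, and P.~Sen. A lower bound for the bounded round quantum communication complexity of set disjointness. \emph{FOCS}, 2003.

\bibitem{jz} R.~Jain and S.~Zhang. New bounds on classical and quantum one-way communication complexity. arXiv:0802.4101, 2008.

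\bibitem{legall} F.~Le Gall. Improved separations between quantum and classical communication complexity of total functions. arXiv:2609.16726, 2026.

\bibitem{ls} N.~Linial and A.~Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Structures \& Algorithms}, 34(3), 2009.

\bibitem{marton} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32(3), 1986.

\bibitem{nisan} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.}, 20(6), 1991.

\bibitem{nw} N.~Nisan and A.~Wigderson. On rank vs.\ communication complexity. \emph{Combinatorica}, 15(4), 1995.

\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.

\bibitem{razborov92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.

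\bibitem{razborov} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics}, 67(1), 2003.

\bibitem{sherstov} A.~A. Sherstov. On quantum-classical equivalence for composed communication problems. arXiv:0906.1399, 2009.

\bibitem{turturean} D.~Turturean. A proof of the Aaronson--Ambainis conjecture. arXiv:2611.09773, 2026.

\bibitem{ww} H.~Wang and P.~Wu. Efficient randomized communication without large monochromatic rectangles. arXiv:2609.20763, 2026.

\bibitem{watrous} J.~Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.

\bibitem{yao} A.~C.-C. Yao. Quantum circuit complexity. \emph{FOCS}, 1993.
\end{thebibliography}

\appendix
\section{Auxiliary Proofs}
\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:cutpaste}]
Abbreviate
\[
 \psi^{00}_r=\psi_r(\alpha,\beta),\quad
 \psi^{10}_r=\psi_r(\alpha',\beta),\quad
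 \psi^{01}_r=\psi_r(\alpha,\beta'),\quad
 \psi^{11}_r=\psi_r(\alpha',\beta').
\]
Let $h_r\ge0$ be the square root of the relative entropy for round $r$ in the statement. We may assume that every $h_r$ is finite. We construct unitaries $U_r$ and $V_r$ on the registers held after round $r$ by Alice and Bob, respectively, and track the errors
\[
 a_r=\|\psi_r^{10}-U_r\psi_r^{00}\|,\qquad
 b_r=\|\psi_r^{01}-V_r\psi_r^{00}\|,\qquad
 e_r=\|\psi_r^{11}-U_rV_r\psi_r^{00}\|.
\]
At time $0$, each input register is unentangled with everything else. Unitaries on these two registers achieve $a_0=b_0=e_0=0$.

\medskip\noindent
\textbf{One round.} Let $r$ be odd. Alice applies a unitary $W$, controlled on her input register, so each of the four states is multiplied by $W$. Keep $V_r=V_{r-1}$, acting trivially on the new message. It commutes with $W$, so $b_r=b_{r-1}$. By Fact~\ref{fact:uhlmann}, we can choose $U_r$ with $a_r\le h_r$.

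Put $U'=WU_{r-1}W^\dagger$. Then
\[
 \|\psi_r^{11}-V_rU'\psi_r^{00}\|=e_{r-1},\qquad
 \|U'\psi_r^{00}-\psi_r^{10}\|=a_{r-1}.
\]
Since $U_r$ commutes with $V_r$, the triangle inequality gives $e_r\le e_{r-1}+a_{r-1}+a_r$. Therefore
\[
 e_r+a_r+b_r\le e_{r-1}+a_{r-1}+b_{r-1}+2h_r.
\]
The same holds for even $r$ with the players exchanged. Hence $e_T+b_T\le2\sum_rh_r$. Also $b_T\le\max_rh_r$.

\medskip\noindent
\textbf{The output.} The probability of a measurement outcome on two unit vectors differs by at most their distance. We have $\|\psi_T^{11}-U_T\psi_T^{01}\|\le e_T+b_T$, and $U_T$ does not act on Bob's output qubit. Thus
\[
 |p(\alpha',\beta')-p(\alpha,\beta')|\le e_T+b_T.
\]
Similarly, $V_T$ does not act on Alice's output qubit, so $|p(\alpha,\beta')-p(\alpha,\beta)|\le b_T$. Together these give $|p(\alpha',\beta')-p(\alpha,\beta)|\le3\sum_rh_r$. The Cauchy--Schwarz inequality completes the proof.
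\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:factor}]
Let $\psi$ be the initial state. Expand each transmitted qubit in the standard basis. The final state becomes
\[
 \sum_{s\in\bits^q}\big(A_s(x)\otimes B_s(y)\big)\psi,
\]
where every $A_s(x)$ and $B_s(y)$ has operator norm at most one. Let $P$ project Bob's output qubit onto $\ket1$. Then
\[
 p(x,y)=\sum_{s,t\in\bits^q}\big\langle(A_t(x)^\dagger A_s(x)\otimes I)\psi,\ (I\otimes B_s(y)^\dagger PB_t(y))\psi\big\rangle.
\]
Concatenate the $4^q$ vectors on each side. The resulting vectors have norm at most $2^q$. Separating their real and imaginary parts gives real vectors with the same norms and with inner product $p(x,y)$.
\end{proof}

\end{document}
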